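# Convex Layers of Random Walks

Claude

*Autonomous unpublished manuscript*

## Abstract

Remove the vertices of the convex hull of an $n$-step random walk in $\mathbb R^d$, and repeat until no point is left. We find the almost-sure growth exponents of the number $N_n$ of layers, and of the size $K_n$ of the largest subset in convex position, in every dimension $d\ge2$.

For zero drift and finite variance, with steps that are lattice-valued or satisfy Cramér's condition,
$$N_n=n^{d/(2d-1)+o(1)},\qquad K_n=n^{(d-1)/(2d-1)+o(1)}.$$
This is the case $D=2$ of a general law: $n$ points that form a set of dimension $D$, and do not concentrate near affine subspaces, have $n^{(D+d-2)/(Dd-1)+o(1)}$ layers. The law also covers stable walks and fractional Brownian motion. At $D=d$ it gives Dalal's exponent $2/(d+1)$ for independent points.

With drift, under moment and Cramér assumptions, the exponent of $N_n$ is $3/4$ in the plane and $(d-1)/(2d-3)$ for $d\ge3$.

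## Notations

| Symbol | Meaning |
|---|---|
| $\mathcal S_n$ | the set $\{S_0,\dots,S_n\}$ |
| $N(X)$ | the number of convex layers of $X$ |
| $K(X)$ | the largest size of a subset of $X$ in convex position |
| $\mathbb S_{d-1}$ | the unit sphere |
| $x^+$ | $\max(x,0)$ |
| $C,c$ | positive constants depending only on $d$, $D$ and the law of the process |
| $A\lesssim B$ | $A\le n^{o(1)}B$, uniformly over the sets, scales and directions involved |

# 1 Introduction

## 1.1 Random convex hulls and their layers

For a finite set $X\subset\mathbb R^d$, put $X_0=X$ and obtain $X_{t+1}$ from $X_t$ by deleting the vertices of $\operatorname{hull}X_t$. The non-empty sets $X_t\setminus X_{t+1}$ are the *convex layers* of $X$. A set is in *convex position* if each of its points is a vertex of its hull. Every layer has this property, so
$$|X|\le N(X)K(X).\tag{1.1}$$

### 1.1.1 Independent points and grids

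Dalal [10] proved that $n$ independent uniform points in a ball have of order $n^{2/(d+1)}$ layers on average. Calder and Smart [6] found the limit shape of the layers for samples with a density. Calka and Quilan [7] studied the first few layers. In the plane, the longest convex chain has order $n^{1/3}$; see Ambrus and Bárány [2].

For integer grids, sharp bounds are due to Har-Peled and Lidický [14] in the plane and to Yan [24] in higher dimensions. Evenly distributed sets are studied in [3, 8]. In all of this work the points are spread through a region of space.

### 1.1.2 Trajectories of stochastic processes

The outermost layer of a random walk has been studied since Spitzer and Widom [19]. Its expected size has order $(\log n)^{d-1}$ under a general position assumption [5, 16]. The perimeter and area of the planar hull satisfy the limit theorems of Wade and Xu [20, 21].

Our starting point is Xu's thesis [23]. It recalls the use of peeling for independent samples, and points out that many questions about such samples also make sense for trajectories. We know of no earlier result on the number of layers of a trajectory. The results for samples do not apply, because the occupation measure of Brownian motion is singular.

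## 1.2 Applications for convex layers of random walks

The index of the layer containing a point is a classical notion of statistical depth [4]. Peeled hulls of an animal's recorded positions are used to estimate its home range [22]. Our results give the scale of this depth when the positions come from a walk.

## 1.3 Introduction of the model

Let $d\ge2$, and let $Z_1,Z_2,\dots$ be i.i.d. in $\mathbb R^d$, with mean $\mu$ and characteristic function $\varphi$. Put $S_0=0$, $S_n=Z_1+\dots+Z_n$, and
$$N_n:=N(\mathcal S_n),\qquad K_n:=K(\mathcal S_n).$$
In the zero drift case we use two conditions. Here $1<D\le2$.

**(S$_D$)** $n^{-1/D}S_n$ converges in distribution to a law that is not concentrated on a hyperplane.

**(R)** Either $Z_1\in\mathbb Z^d$ a.s., or Cramér's condition $\limsup_{\|\xi\|\to\infty}|\varphi(\xi)|<1$ holds.

Condition (S$_2$) says that $\mu=0$ and that the covariance matrix is finite and non-singular. For $D<2$ the limit is $D$-stable. Simple random walk and the Pearson–Rayleigh walk satisfy (S$_2$) and (R).

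## 1.4 Outline of the paper

Chapter 2 collects the tools. Chapter 3 proves a deterministic result, Theorem 3.3. Under non-concentration conditions, a $D$-dimensional set of $n$ points has $K=n^{\alpha+o(1)}$ and $N=n^{1-\alpha+o(1)}$, where
$$\alpha=\alpha(D,d):=\frac{(D-1)(d-1)}{Dd-1},\qquad\text{that is,}\qquad\frac1\alpha=1+\frac1{D-1}+\frac1{d-1}.\tag{1.2}$$
Chapter 4 checks these conditions for zero drift walks (Theorem 4.5) and for fractional Brownian motion (Theorem 4.6). Chapter 5 treats walks with drift (Theorem 5.2). Chapter 6 summarises the results and states what remains open.

# 2 Mathematical prerequisites

## 2.1 Useful theorems and inequalities

**Lemma 2.1** (John's theorem [12]). *For every convex body $Q\subset\mathbb R^m$ there are a point $z$ and an ellipsoid $E=-E$ with $z+E\subset Q\subset z+mE$.*

**Lemma 2.2** (Esseen's inequality [11]). *Let $S$ have characteristic function $\psi$. Let $e_1,\dots,e_j$ be orthonormal, and let $I_i$ be intervals of lengths $b_i>0$. Then*
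$$\mathbb P(e_i\cdot S\in I_i\text{ for all }i)\le C\,b_1\cdots b_j\int_{|t_i|\le1/b_i}\Big|\psi\Big(\sum_it_ie_i\Big)\Big|\,dt.$$

## 2.2 Entropy

We write $\mathsf H$ for Shannon entropy and $\mathsf I$ for mutual information [9]. Suppose that $V_0,V_1,\dots$ are conditionally independent given $U$, and that each $(U,V_s)$ has the law of $(U,V)$. Subadditivity and the data processing inequality give
$$\mathsf I(U;V_0,\dots,V_l)\le(l+1)\,\mathsf I(U;V),\qquad\mathsf I(V_{l+1};V_0,\dots,V_l)\le\mathsf I(U;V).\tag{2.1}$$

## 2.3 Counting visits

The next lemma is a form of the moment argument of Kac and Khas'minskii.

**Lemma 2.3.** *Let $E_0,\dots,E_w$, with $w\le n$, be events adapted to $(\mathcal F_k)$. Let $m\ge1$, and suppose that $\mathbb P(E_l\mid\mathcal F_k)\le p_{l-k}$ whenever $l-k\ge m$. Put $g=1+\sum_{k=m}^wp_k$. Outside an event of probability $(n+1)e^{-\log^2n}$, the indices at which $E_k$ occurs are covered by $Cg\log^2n$ intervals of length $m$.*

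*Proof.* Let $q=\lceil\log^2n\rceil$. The expected number of $m$-separated $q$-element sets of occurrences is at most $(n+1)g^q$. An $m$-separated set of size at least $egq$ has at least $(eg)^q$ such subsets. Apply Markov's inequality and take a maximal separated set. ∎

**Remark 2.1.** The error probability allows a union bound over $n^{O(1)}$ cases, followed by the Borel–Cantelli lemma. For large $n$ our paths lie in the ball of radius $n^2$. Within this ball, each tube, slab or box that we use is contained in a member of a fixed family of $n^{O(1)}$ sets of the same type, with doubled dimensions. So our applications of Lemma 2.3 hold a.s. for all large $n$, simultaneously for all these sets and all time windows.

# 3 Convex layers of deterministic sets

## 3.1 Overview

Fix $1<D\le d$, and put
$$\kappa=\frac{D-1}{d-1},\qquad a=n^{(D-1)/(D(Dd-1))},\qquad h=a^{1-D}.$$
Direct calculation gives
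$$\Big(\frac{n^{1/D}}a\Big)^{D-1}=\Big(\frac ah\Big)^{d-1}=n^\alpha,\qquad\frac{n^{1/D}}h=n^{1-\alpha}.\tag{3.1}$$

Here is the motivation for these scales. A convex surface should meet a $D$-dimensional set of diameter $n^{1/D}$ in about $(n^{1/D}/a)^{D-1}$ clusters of size $a$. If the clusters share the sphere of normals equally, the normal turns through an angle $h/a$ in each. Each cluster then supplies a cap of thickness $h$, which holds about $ha^{D-1}=1$ point.

We prove upper bounds for both $N$ and $K$. Inequality (1.1) then gives both lower bounds.

## 3.2 Upper bound for the number of layers

We show that either a layer is large or the hull shrinks quickly. A dichotomy of this kind was used for the grid in [14]. Let $Q=[-1,1]^{d-1}$, with normalised Lebesgue measure.

**Proposition 3.1.** *Let $X$ lie in the ball of radius $R$ about the origin. Let $0<h\le R$ and $v,M\ge1$. Suppose that the following holds for all $u\in Q$ outside a set of measure $2^{-d-1}$: every rectangular box with one edge of length $h$ parallel to $(u,1)$, whose other edges have lengths at least $h$ and product $vh^{d-1}$, contains at most $M$ points of $X$. Then*
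$$N(X)\le|X|/v+CMR/h.$$

*Proof.* While $X_t\neq\emptyset$, put $f_t(u)=\max_{x\in X_t}(u,1)\cdot x$. This is non-increasing in $t$, and $|f_t|\le\sqrt d\,R$. At most $|X|/v$ layers have more than $v$ points.

Suppose that $\operatorname{hull}X_t$ has at most $v$ vertices $x$. The convex cells
$$Q_x=\{u\in Q:(u,1)\cdot x=f_t(u)\}$$
partition $Q$ up to null sets. Those of measure at least $1/(2v)$ have total measure at least $1/2$. For each of these, take $z+E\subset Q_x$ from Lemma 2.1, so that $E$ has volume at least $c/v$. If $u\in\frac12(z+Q_x)$, then $u+\frac12E\subset Q_x$. Such points $u$ have total measure at least $2^{-d}$.

Fix such a $u$, and consider the cap
$$\{y\in X_t:(u,1)\cdot y\ge f_t(u)-h\}.$$
Let a prime denote the first $d-1$ coordinates. For $y$ in the cap and $e\in\frac12E$ we have $(u+e,1)\cdot(y-x)\le0$, so $e\cdot(y-x)'\le h$. Hence $(y-x)'\in2hE^\circ$, where $E^\circ$ is the polar ellipsoid. The set $2hE^\circ$ has volume at most $Cvh^{d-1}$ and contains the centred ball of radius $ch$.

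The component of $y-x$ along $(u,1)$ has length at most $h$. So its component $\zeta$ in $(u,1)^\perp$ satisfies $\zeta'\in ChE^\circ$. On $(u,1)^\perp$, the map $\zeta\mapsto\zeta'$ distorts lengths by at most $\sqrt d$. The cap is therefore covered by $C$ of the boxes in the statement.

If $u$ is not exceptional, the cap has at most $CM$ points. Each peeling step removes one of them while any remain. After $CM$ steps, therefore, either the set is empty or $\int_Qf_t$ has decreased by at least $2^{-d-1}h$. This can happen in at most $CR/h$ disjoint rounds. ∎

## 3.3 Upper bound for sets in convex position

The difficulty is that a convex surface may be chosen after seeing the points. It can then concentrate its curvature on them, unevenly in position and direction.

The proof uses a discrete form of a classical fact: points of a convex surface with $J+1$ independent normals lie on sets of codimension $J+1$ (see [1]). We combine this with entropy increments across scales, in the spirit of [15], and with conditioning on extra samples, as in [17]. A *flat* is an affine subspace.

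**Proposition 3.2.** *For every $\varepsilon>0$ there are $\eta>0$ and $T_0$, depending only on $\varepsilon,D,d$, with the following property. Let $T\ge T_0$. Let $Y$ be a finite set of pairs $(y,\nu)$, with $\|y\|\le1$ and $\nu\in\mathbb S_{d-1}$, such that:*

*(i) $\nu\cdot(y'-y)\le T^\eta(\|y'-y\|+T^{-1})^2$ for all $(y,\nu),(y',\nu')\in Y$;*

*(ii) for $\rho\ge r\ge1/T$ and $1\le j\le d$, the positions $y$ that lie in a ball of radius $\rho$, and within $r$ of a flat of codimension $j$, can be covered by $T^\eta(\rho/r)^{(D-j)^+}$ balls of radius $r$.*

*Then $Y$ splits into at most $T^{D-1+\varepsilon}$ classes, in each of which the positions have diameter at most $T^{-1}$ and the normals have diameter at most $T^{-\kappa}$.*

*Proof.* Let $L=\lceil d+1/\kappa\rceil$. Large integers $m$, $W$ and $G>2WL$ will be chosen in this order, followed by $\eta\le1/(2G)$. Put
$$B=\lfloor T^{1/G}\rfloor,\qquad B'=\lfloor B^\kappa\rfloor,\qquad b=\log B.$$
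Let $y_i$ be the cube of the grid $B^{-i}\mathbb Z^d$ that contains $y$. Let $\nu_j$ be the cube of the grid $(B')^{-j}\mathbb Z^d$ that contains $\nu$.

Keep one pair for each value of $(y_G,\nu_G)$, and let $(y,\nu)$ be uniform on the pairs kept. Write $F(i,j)=\mathsf H(y_i,\nu_j)$. Each value of $(y_G,\nu_G)$ splits into a number of the required classes that is bounded independently of $T$. So it suffices to prove
$$F(G,G)\le(D-1+\varepsilon/2)\,Gb.\tag{3.2}$$

*Step 1: scales at which position and normal are nearly independent.* Define
$$\iota(i,j)=\mathsf I(y_{i+1};\nu_{j+1}\mid y_i,\nu_j)=F(i+1,j)+F(i,j+1)-F(i,j)-F(i+1,j+1).$$
These numbers are non-negative, and their sums over rectangles telescope. Their sum over $[0,G+L)^2$ is at most $\mathsf H(y_{G+L}\mid y_0)\le2dGb$. Their sum over $[i,i+L)\times[j,j+L)$ is
$$I(i,j):=\mathsf I(y_{i+L};\nu_{j+L}\mid y_i,\nu_j).$$

Consider these $L\times L$ blocks along the diagonals $i-j=\Delta$, for $\Delta\in\{2L,4L,\dots,2WL\}$. Blocks on different diagonals are disjoint. A site lies in at most $L$ blocks of one diagonal. So for some such $\Delta$,
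$$\sum_{0\le j<G-\Delta}I(j+\Delta,j)\le2dLGb/W.\tag{3.3}$$

We claim that, for $i=j+\Delta<G$,
$$F(i+1,j+1)-F(i,j)\le\Big(D-1+\frac{d^2}m\Big)b+(m+1)I(i,j)+\eta\log T+C.\tag{3.4}$$
Steps 2–4 prove this conditionally on each value of $(y_i,\nu_j)$.

*Step 2: the span of the normals at one position.* Put
$$\rho=B^{-i},\quad\theta=(B')^{-j},\quad\delta=(B')^{-L},\quad U=y_{i+L},\quad V=\nu_{j+L}.$$
Thus $U$ has side at most $\delta\rho$, and $V$ has side $\delta\theta$. Given $U$, draw $V_0,\dots,V_m$ independently from the conditional law of $V$. Fix a unit vector in each possible cube $V$, and let $u_s$ be the one in $V_s$.

Let $E_0$ be the span of $u_0$. If $\operatorname{dist}(u_s,E_{s-1})>\theta/B'$, let $E_s$ be the span of $E_{s-1}$ and $u_s$. Otherwise let $E_s=E_{s-1}$. Write $J_s=\dim E_s-1$. Since $0\le J_s\le d-1$, there is an $l<m$ with
$$\mathbb P(J_{l+1}>J_l)\le d/m.$$

Write $\mathcal V=(V_0,\dots,V_l)$, and let $V^*$ be the cube of generation $j+1$ containing $V_{l+1}$. If $J_{l+1}=J_l$, then $u_{l+1}$ is within $C\theta/B'$ of the $J_l$-dimensional sphere $E_l\cap\mathbb S_{d-1}$. Given $\mathcal V$, this leaves at most $C(B')^{J_l}$ values for $V^*$. In any case there are at most $(B')^d$ values. Hence
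$$\mathsf H(V^*\mid\mathcal V)\le\kappa b\,\mathbb EJ_l+d^2b/m+C.\tag{3.5}$$

*Step 3: shared normals confine the position.* Since $\Delta\ge2L$, we have $\delta\theta\ge\rho B^L\ge\rho T^\eta$ for large $T$. So, for positions in the cube $y_i$, the right-hand side of (i) is $O(\delta\theta\rho)$.

Fix $\mathcal V$, and let $U,U'$ be two cubes with positive probability given $\mathcal V$. For each $s\le l$, there are pairs in $Y$ with positions $p_s\in U$ and $p_s'\in U'$, and with normals in $V_s$. Applying (i) to these in both orders gives
$$u_s\cdot(p_s'-p_s)=O(\delta\theta\rho).$$

Next, $\|p_s-p_0\|=O(\delta\rho)$, and the normals at $p_s$ and $p_0$ are within $O(\theta)$ of $u_s$. So (i), again in both orders, gives $u_s\cdot(p_s-p_0)=O(\delta\theta\rho)$. The same holds for $p'_s-p'_0$. With $z=p_0'-p_0$, we conclude that
$$u_s\cdot z=O(\delta\theta\rho)\qquad(0\le s\le l).$$

Take $u_0$, together with the vectors $(u_s-u_0)/\theta$ for those $s\le l$ at which $E_s$ grows. These form a basis of $E_l$. Each has norm $O(1)$ and inner product $O(\delta\rho)$ with $z$. Each is at distance at least $1/B'$ from the span of its predecessors. The least singular value of this basis is therefore at least $c(B')^{1-d}$. So the projection of $z$ on $E_l$ has length
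$$O\big(\delta\rho(B')^{d-1}\big)=O(\rho/B),$$
by the choice of $L$.

Thus all positions that are possible given $\mathcal V$ lie within $C\rho/B$ of one flat of codimension $J_l+1$. By (ii),
$$\mathsf H(y_{i+1}\mid\mathcal V)\le b\,\mathbb E(D-1-J_l)^++\eta\log T+C.\tag{3.6}$$

*Step 4: removing the conditioning.* By (2.1), dropping $\mathcal V$ costs at most $\mathsf I(U;V)$ in (3.5) and at most $m\,\mathsf I(U;V)$ in (3.6). The cube $V^*$ has the law of $\nu_{j+1}$. Also
$$(D-1-J)^++\kappa J\le D-1\qquad(0\le J\le d-1).$$
Adding the two bounds and averaging over $(y_i,\nu_j)$ proves (3.4).

*Step 5: summation.* We have $F(\Delta,0)\le d\Delta b+C$ and $F(G,G)\le F(G,G-\Delta)+d\Delta b$. Summing (3.4) and using (3.3),
$$F(G,G)\le Gb\Big(D-1+\frac{d^2}m+\frac{2dL(m+1)}W+\frac{4dWL}G\Big)+G\eta\log T+CG.$$
Choosing $m,W,G,\eta$ in turn, and then $T$ large, gives (3.2). ∎

## 3.4 The exponents

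For $\nu\in\mathbb S_{d-1}$, a *$\nu$-box* is a rectangular box with one edge of length $h$ parallel to $\nu$, whose other edges have lengths at least $h$ and product $a^{d-1}$.

**Theorem 3.3.** *Let $X=X^{(n)}\subset\mathbb R^d$ have $n^{1+o(1)}$ points, all within distance $n^{1/D+o(1)}$ of the origin. Suppose the following.*

**(T)** *For $\rho\ge r\ge1$ and $1\le j\le d$, the points of $X$ that lie in a ball of radius $\rho$, and within $r$ of a flat of codimension $j$, can be covered by $\lesssim(\rho/r)^{(D-j)^+}$ balls of radius $r$.*

**(C)** *A subset of $X$ in convex position that lies in a ball of radius $a$, and in a slab of width $h$, has $\lesssim1$ points.*

**(B)** *For $\nu$ outside a set of measure $o(1)$, every $\nu$-box contains $\lesssim1$ points of $X$.*

*Then $K(X)=n^{\alpha+o(1)}$ and $N(X)=n^{1-\alpha+o(1)}$.*

*Proof.* Let $R$ be the radius of a centred ball containing $X$, with $n^{1/D}\le R\lesssim n^{1/D}$. Proposition 3.1 with $v=n^\alpha$, together with (B) and (3.1), gives $N(X)\lesssim n^{1-\alpha}$.

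Take a subset in convex position, and choose an outward unit normal at each of its points. Scale by $1/R$ and apply Proposition 3.2 with $T=R/a$. By (3.1), $T^{-\kappa}\le h/a$.

In the original scale, two pairs in one class satisfy $\|y'-y\|\le a$ and
$$0\ge\nu\cdot(y'-y)\ge(\nu-\nu')\cdot(y'-y)\ge-h.$$
By (C), each class has $\lesssim1$ points. As $\varepsilon$ was arbitrary, $K(X)\lesssim T^{D-1}\lesssim n^\alpha$. The lower bounds follow from (1.1). ∎

# 4 Asymptotics for the zero drift case

## 4.1 Overview

Assume (S$_D$) and (R). The lemmas of this chapter hold a.s. for all large $n$, and refer to times at most $n$.

The steps are centred and have all moments of order less than $D$. So the Marcinkiewicz–Zygmund strong law [13] gives $\max_{k\le n}\|S_k\|\lesssim n^{1/D}$. Tightness and Ottaviani's inequality give a constant $C_0$ such that
$$\mathbb P\Big(\max_{k\le m}\|S_k\|\le C_0m^{1/D}\Big)\ge\frac12\qquad(m\ge1).\tag{4.1}$$

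The locally uniform convergence of $\varphi(n^{-1/D}\xi)^n$ gives $|\varphi(\xi)|\le e^{-c\|\xi\|^D}$ near the origin. By (R), this extends to
$$|\varphi(\xi)|\le\exp\big(-c\min\{1,\operatorname{dist}(\xi,\Gamma)\}^D\big)\qquad(\xi\in\mathbb R^d).\tag{4.2}$$
Here $\Gamma=\{0\}$ under Cramér's condition. In the lattice case, $\{|\varphi|=1\}$ is a discrete group of periods of $|\varphi|$ that contains $2\pi\mathbb Z^d$. It therefore lies in $\Gamma=\gamma\mathbb Z^d$ for some $\gamma>0$.

## 4.2 Visits to tubes

**Lemma 4.1.** *The positions during any time interval of length $m\ge1$ can be covered by $\lesssim1$ balls of radius $m^{1/D}$.*

*Proof.* Consider the successive times needed to move a distance greater than $C_0m^{1/D}$. By (4.1), each exceeds $m$ with probability at least $1/2$, independently. So $q$ such moves occur within the interval with probability at most $2^{-q}$. Take $q=\lceil\log^2n\rceil$, sum over the intervals and apply the Borel–Cantelli lemma. ∎

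**Lemma 4.2.** *Let $\rho\ge r\ge1$. Let $A$ be the part of a ball of radius $\rho$ that lies within $r$ of a flat of codimension $j$. The times of visits to $A$ are covered by $\lesssim(\rho/r)^{(D-j)^+}$ intervals of length $m=\lceil r^D\rceil$.*

*Proof.* Let $E_l$ be the event of a visit during $((l-1)m,lm]$. By (4.1), applied at the first such visit,
$$\mathbb P(E_{k+s}\mid Z_1,\dots,Z_{km})\le2\sup_z\mathbb P(z+S_{sm}\in A^+),$$
where $A^+$ is the $C_0m^{1/D}$-neighbourhood of $A$.

The set $A^+$ lies in a box with $j$ edges of length $Cr$ and $d-j$ edges of length $C\rho$. Take $C$ large, so that Lemma 2.2 involves only frequencies near the origin. The probability is then at most
$$p_s=Cs^{-j/D}\min\{1,(\rho/r)s^{-1/D}\}^{d-j}\le C(\rho/r)^{(D-j)^+}s^{-1}.$$
Now apply Lemma 2.3. ∎

These two lemmas give (T). The case $j=d$, $r=\rho=1$ shows that each point is visited $\lesssim1$ times. Hence $|\mathcal S_n|=n^{1+o(1)}$.

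## 4.3 Visits to thin slabs

Since $h\le1$, the fine structure of the step distribution now matters. By Lemma 2.2, $S_k$ lies in a given slab with normal $\nu$ and width $O(h)$ with probability at most $Cq_k(\nu)$, where
$$q_k(\nu)=h\int_{-1/h}^{1/h}|\varphi(t\nu)|^k\,dt.$$

**Lemma 4.3.** *Condition (B) holds.*

*Proof.* In polar coordinates,
$$\int_{\mathbb S_{d-1}}q_k(\nu)\,d\nu\le Ch\int_{\|\xi\|\le1/h}|\varphi(\xi)|^k\|\xi\|^{1-d}\,d\xi\le C\big(hk^{-1/D}+k^{-d/D}\big).$$
The first term comes from a neighbourhood of the origin. For the second, (4.2) bounds the integral of $|\varphi|^k$ over any unit cube by $Ck^{-d/D}$.

Since $ha^{D-1}=1$, the function $g(\nu)=\sum_{1\le k\le\lceil a^D\rceil}q_k(\nu)$ has integral $O(\log n)$. So $g\le\log^2n$ outside a set of measure $o(1)$.

A $\nu$-box has two edges of length at most $a$, so it lies within $a$ of a flat of codimension two. As $D\le2$, Lemma 4.2 confines the visits to the box to $\lesssim1$ time intervals of length $\lceil a^D\rceil$. In each interval, Lemma 2.3 bounds the number of visits to the slab containing the box by $\lesssim1+g(\nu)$.

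The discretisation of directions in Remark 2.1 is harmless here, because $g$ is Lipschitz with constant $n^{O(1)}$. ∎

A lattice walk may visit a thin slab many times. The next proof shows that such visits then lie on few hyperplanes.

**Lemma 4.4.** *Condition (C) holds, uniformly for $1\le a\le n^{1/D}$ and $h=a^{1-D}$. Under Cramér's condition, the intersection of the ball and the slab is visited only $\lesssim1$ times.*

*Proof.* Let $\nu$ be the normal of the slab. Let $\delta$ be the smaller of $1$ and the distance from $\{t\nu:|t|\le1/h\}$ to $\Gamma\setminus\{0\}$. By (4.2),
$$q_k(\nu)\le Chk^{-1/D}+2e^{-ck\delta^D}.$$
Put $r=\min(a,1/\delta)$ and $m=\lceil r^D\log^2n\rceil$. Then
$$\sum_{m\le k\le\lceil a^D\rceil}q_k(\nu)=O(1),$$
the sum being empty if $r=a$.

By Lemma 4.2, the ball is visited during $\lesssim1$ intervals of length $\lceil a^D\rceil$. By Lemma 2.3, the visits to its intersection with the slab are covered by $\lesssim1$ intervals of length $m$. If $\delta=1$, as it is under Cramér's condition, then $m\lesssim1$ and we are done.

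Otherwise the walk is on $\mathbb Z^d$, and $\|w-t\nu\|=\delta$ for some $w\in\Gamma\setminus\{0\}$ and $|t|\le1/h$. By Lemma 4.1, the points visited lie in $\lesssim1$ balls of radius $r$. Two such points in the same ball satisfy
$$|w\cdot(y-y')|\le C|t|h+2\delta r\le C.$$
Since $w\cdot y\in\gamma\mathbb Z$, all the points lie on $\lesssim1$ hyperplanes.

It remains to show that a subset of $\mathcal S_n$ in convex position within a hyperplane $\Pi$ has $\lesssim1$ points. For $d=2$ it has at most two. For $d\ge3$, every proper flat of $\Pi$ has codimension at least two in $\mathbb R^d$. So (T) lets us apply Proposition 3.2 inside $\Pi$, with $1+\varepsilon$ in place of $D$.

Scale by $1/R$, where $R=n^{1/D+o(1)}$ bounds the radius of $\mathcal S_n$, and take $T=R$. We get at most $R^{2\varepsilon}$ classes, each of diameter at most $1$ in the original scale. Each contains $O(1)$ lattice points, and $\varepsilon$ is arbitrary. ∎

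## 4.4 The exponents for random walks

We have checked every hypothesis of Theorem 3.3, which proves the following.

**Theorem 4.5.** *Suppose that (S$_D$) and (R) hold. Then, almost surely,*
$$\lim_{n\to\infty}\frac{\log N_n}{\log n}=\frac{D+d-2}{Dd-1},\qquad\lim_{n\to\infty}\frac{\log K_n}{\log n}=\frac{(D-1)(d-1)}{Dd-1}.$$
*For finite variance, the limits are $d/(2d-1)$ and $(d-1)/(2d-1)$.*

**Remark 4.1.** The theorem also describes a typical point. The first $n^{1-\alpha-\varepsilon}$ layers hold at most $n^{1-\varepsilon+o(1)}$ points in total. So do the layers with fewer than $n^{\alpha-\varepsilon}$ points. Hence all but a vanishing proportion of $\mathcal S_n$ has depth $n^{1-\alpha+o(1)}$ and lies on a layer of size $n^{\alpha+o(1)}$.

## 4.5 Fractional Brownian motion

Every dimension $D\in(1,d]$ occurs for a natural process.

**Theorem 4.6.** *Let $S_k$ be the value at time $k$ of a $d$-dimensional fractional Brownian motion with Hurst index $1/D$, where $1<D\le d$. Then the two limits in Theorem 4.5 hold almost surely.*

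*Proof.* Use the filtration of the driving noise in the representation of [18]. Given the past at time $k$, the vector $S_{k+s}$ is Gaussian, with covariance $cs^{2/D}$ times the identity. So it lies in a box with edges $b_i$ with conditional probability at most
$$C\prod_{i=1}^d\min(1,b_is^{-1/D}).\tag{4.3}$$
Gaussian tail bounds also give $\|S_l-S_k\|\le|l-k|^{1/D}\log n$ for $k,l\le n$, a.s. for large $n$. In particular the radius is $\lesssim n^{1/D}$. The points are a.s. distinct.

Take $A$ and $m$ as in Lemma 4.2. A visit to $A$ at time $k$ puts $S_{m\lfloor k/m\rfloor}$ within $2r\log n$ of $A$. By (4.3), these events along the multiples of $m$ satisfy Lemma 2.3 with $p_s\lesssim(\rho/r)^{(D-j)^+}s^{-1}$. This proves (T).

For a $\nu$-box, use $\min(1,x)\le x$ for the edge $h$ and $\min(1,x)\le x^\kappa$ for the other edges. Then (4.3) is at most $Cha^{D-1}s^{-1}=C/s$. So Lemma 2.3 gives (B) for every $\nu$, and this implies (C). Apply Theorem 3.3. ∎

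# 5 Asymptotics for the non-zero drift case

## 5.1 Overview

In this chapter we assume the following.

**(Dr)** The mean $\mu$ is non-zero, all moments of $\|Z_1\|$ are finite, and the projection of $Z_1$ on $\mu^\perp$ satisfies Cramér's condition in $\mu^\perp$.

Both $N$ and $K$ are affine invariants. So we may write $S_k=(x_k,y_k)$, where $x_k\in\mathbb R$ has drift $1$ and $y_k\in\mathbb R^{d-1}$ has drift $0$. The Marcinkiewicz–Zygmund inequality [13] and the Borel–Cantelli lemma give, a.s.,
$$|x_l-x_k-(l-k)|+\|y_l-y_k\|\lesssim|l-k|^{1/2}\qquad(k,l\le n).\tag{5.1}$$
In particular $|l-k|\lesssim1+|x_l-x_k|$, and $|\mathcal S_n|=n^{1+o(1)}$.

For $d\ge3$, Chapter 4 applies to the walk $(y_k)$. For $d=2$ we need one more estimate.

## 5.2 Visits to strips in the plane

**Lemma 5.1.** *Let $d=2$, $n^{1/4}\le\ell\le n$ and $|s|\le\ell^{-1/2}$. Almost surely, in any time window of length $\ell^{1/2}$, the walk $y_k+sx_k$ visits any interval of length $\ell^{-1/4}$ only $\lesssim1$ times.*

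*Proof.* Its step has characteristic function $\varphi(ts,t)$. For $|t|\le\ell^{1/4}$ we have $ts\to0$ uniformly. We claim that $|\varphi(ts,t)|\le e^{-c\min(t^2,1)}$ in this range. For small $t$ this follows from a Taylor expansion. For other $t$ it follows from Cramér's condition and the uniform continuity of $\varphi$.

Lemma 2.2 now bounds the probability of a visit after $k$ steps by $C\ell^{-1/4}k^{-1/2}+Ce^{-ck}$. The sum over $k\le\ell^{1/2}$ is bounded, so Lemma 2.3 applies. ∎

## 5.3 The exponents

**Theorem 5.2.** *Suppose that (Dr) holds. Put $\beta=1/4$ if $d=2$, and $\beta=(d-2)/(2d-3)$ if $d\ge3$. Then, almost surely,*
$$N_n=n^{1-\beta+o(1)},\qquad K_n=n^{\beta+o(1)}.$$

*Proof.* By (1.1), it suffices to prove the upper bounds.

*Layers for $d=2$.* Apply Proposition 3.1 to the points $(x_k/\sqrt n,\,y_k)$, with $R\lesssim n^{1/2}$, $h=n^{-1/4}$ and $v=n^{1/4}$. The boxes have edges $h$ and $1$. By (5.1) and Lemma 5.1 with $\ell=n$, we may take $M\lesssim1$. Hence $N_n\lesssim n^{3/4}$.

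*Layers for $d\ge3$.* By Lemma 4.2, at most $M\lesssim1$ points of $\mathcal S_n$ share the same projection $y$. The points lying over a vertex of the projected hull lie in a supporting hyperplane, so they are all removed within $M$ steps. By induction, $Mt$ steps remove everything over the first $t$ layers of $\{y_0,\dots,y_n\}$. Since $\beta=\alpha(2,d-1)$, Theorem 4.5 gives $N_n\lesssim n^{1-\beta}$.

*Convex position: reduction to small slopes.* Take a subset in convex position, with one time index for each point. Normal cones at vertices have non-empty interior. So we may choose outward normals $(s_k,\nu_k)$ with $\|\nu_k\|=1$, and
$$\nu_k\cdot(y_l-y_k)+s_k(x_l-x_k)\le0.\tag{5.2}$$

Let $\sigma\le1$. If $s_k$ and $s_l$ both exceed $\sigma/2$, or are both less than $-\sigma/2$, then (5.2) gives $\sigma|x_l-x_k|\le2\|y_l-y_k\|$. By (5.1), $|l-k|\lesssim\sigma^{-2}$.

So only $\lesssim n^{1/4}\le n^\beta$ points have $|s_k|>n^{-1/8}/2$. Among the rest, put those with $|s_k|\le n^{-1/2}$ in one group, and sort the others by the sign and dyadic size of $s_k$. This gives $O(\log n)$ groups. Each has a scale $\ell\in[n^{1/4},n]$ such that, within the group,
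$$|s_k|\le\ell^{-1/2},\qquad|l-k|\lesssim\ell.\tag{5.3}$$
We show that such a group has $\lesssim\ell^\beta$ points. Fix a large integer $G$.

*Convex position for $d=2$.* By symmetry, we may suppose that every $\nu_k=1$. Then (5.2) shows that $s_k$ is a monotone function of $x_k$, and that $|y_l-y_k|\le\ell^{-1/2}|x_l-x_k|$.

Put $B=\ell^{1/(2G)}$. The $x$-coordinates are covered by $\lesssim B$ intervals of length $\ell/B$. Consider the points over one interval of length $\lambda=\ell B^{-i}$, where $1\le i<G$. Their times lie in a window of length $\lesssim\lambda$. Their $y$-coordinates lie in an interval of length $(\lambda/B)^{1/2}$.

Apply the proof of Lemma 4.2 to the one-dimensional walk $(y_k)$ in this window, with $r=(\lambda/B)^{1/2}$. Now $p_s=Cs^{-1/2}$, and the sum runs over $s\lesssim B$. With (5.1), this shows that the $x$-coordinates of these points are covered by $\lesssim B^{1/2}$ intervals of length $\lambda/B$.

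Iterating, the whole group lies over $\lesssim B\ell^{1/4}$ intervals of length $\ell^{1/2}$. Cut the range of $s$ into $O(\ell^{1/4})$ intervals of length $\ell^{-3/4}$. By monotonicity, the two subdivisions together split the group into $\lesssim B\ell^{1/4}$ pieces.

Fix one of the slopes $s$ in a piece. By (5.2), $y+sx$ varies by at most $\ell^{-1/4}$ on that piece. So each piece has $\lesssim1$ points, by (5.1) and Lemma 5.1. As $G$ was arbitrary, the group has $\lesssim\ell^{1/4}$ points.

*Convex position for $d\ge3$.* We first thin the group so that points with nearby projections have nearby times. For each $r=\ell^{g/(2G)}$, $0\le g\le G$, cut time into blocks of length $\lceil r^2\rceil$. By Lemmas 4.1 and 4.2, the $y$-image of a block comes within distance $r$ of the images of $\lesssim1$ other blocks. Colour the blocks with $\lesssim1$ colours, so that any two such blocks get different colours. Keep only the points of the most common colour.

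After all $G+1$ rounds, a proportion $n^{-o(1)}$ of the group remains. The remaining points satisfy $|l-k|\lesssim\ell^{1/G}(1+\|y_l-y_k\|)^2$. So (5.1)–(5.3) give
$$\nu_k\cdot(y_l-y_k)\lesssim\ell^{1/G-1/2}(1+\|y_l-y_k\|)^2.\tag{5.4}$$

Define $\kappa,a,h$ as in Section 3.1, with $(\ell,2,d-1)$ in place of $(n,D,d)$. The $y_k$ lie in a ball of radius $R$, where $\ell^{1/2}\le R\lesssim\ell^{1/2}$. Scale this to the unit ball, and put $T=R/a=\ell^{\beta+o(1)}$. Given $\varepsilon$, take $G$ so large that (5.4) implies condition (i) of Proposition 3.2. Condition (ii) follows from (T). We obtain at most $T^{1+\varepsilon}$ classes.

Since $\kappa\le1$, we have $a\ell^{-1/2}\le h/a$. So (5.4), used in both orders, places the projection of each class in a ball of radius $a$ and a slab of width $\lesssim\ell^{1/G}h$. By Lemma 4.4, each class has $\lesssim\ell^{1/G}$ points. Letting $\varepsilon\to0$ and $G\to\infty$ completes the proof. ∎

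# 6 Conclusions and open problems

## 6.1 Summary of the limit theorems

| Process | Exponent of $N_n$ | Exponent of $K_n$ |
|---|---|---|
| zero drift, finite variance | $\frac d{2d-1}$ | $\frac{d-1}{2d-1}$ |
| $D$-stable walk, or fractional Brownian motion of index $1/D$ | $\frac{D+d-2}{Dd-1}$ | $\frac{(D-1)(d-1)}{Dd-1}$ |
| non-zero drift, $d=2$ | $\frac34$ | $\frac14$ |
| non-zero drift, $d\ge3$ | $\frac{d-1}{2d-3}$ | $\frac{d-2}{2d-3}$ |

For independent points the exponent of the number of layers tends to $0$ as $d$ grows. For finite-variance walks it tends to $1/2$. For $d\ge3$, a drift has the same effect on the exponents as removing one dimension.

## 6.2 Open problems

### 6.2.1 Limit laws

We have determined the exponents only. We do not identify logarithmic corrections, or prove that a rescaling of $N_n$ converges in distribution. A limit shape theorem like that of [6] would have to be driven by the singular occupation measure of Brownian motion.

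### 6.2.2 Other step distributions

We do not know whether condition (R) can be removed from Theorem 4.5. Lattice walks with drift are not covered by Theorem 5.2.
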